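\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hil}{\mathcal{H}}

\title{Intermediate algebras of Furstenberg boundary extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 46L05, 37B05}
\keywords{Furstenberg boundary, strongly proximal extension, intermediate
$C^*$-algebra, nuclear $C^*$-algebra, hyperbolic group}

\begin{document}

\begin{abstract}
Let $X$ be a minimal metrizable space for a countable group $\Gamma$, with
universal boundary $\partial_F(\Gamma,X)\neq X$. We prove that all
$C^*$-algebras between $C(X)\rtimes_r\Gamma$ and
$C(\partial_F(\Gamma,X))\rtimes_r\Gamma$ are invariant under the canonical
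expectation if and only if $\Gamma$ acts freely on $X$. In particular, for every
non-amenable group, the Furstenberg boundary gives intermediate algebras which do
not come from any boundary. The proof rests on a construction of boundaries with
prescribed stabilizers. For a torsion-free non-elementary hyperbolic group, we
also show that none of the nuclear algebras between $C^*_r(\Gamma)$ and
$C(\partial\Gamma)\rtimes_r\Gamma$ is minimal.
\end{abstract}
\maketitle

\section{Introduction}

Ozawa \cite{o07} conjectured that an exact $C^*$-algebra is always contained in a
nuclear subalgebra of its injective envelope. He verified this for the reduced
algebra of a free group, using the crossed product of the Gromov boundary.
Kalantar and Kennedy \cite{kk17} treated all exact groups by means of the
Furstenberg boundary $\partial_F\Gamma$. Naghavi \cite{n20} then replaced the
one-point space by a minimal $\Gamma$-space $X$. She identified the
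$\Gamma$-essential extensions of $C(X)$ with the minimal strongly proximal
extensions of $X$, called $(\Gamma,X)$-boundaries. For the universal one,
$\partial_F(\Gamma,X)$, she showed that
\begin{equation}\label{incl}
C(X)\rtimes_r\Gamma\subseteq C(\partial_F(\Gamma,X))\rtimes_r\Gamma
\end{equation}
is an inclusion of the conjectured kind when $\Gamma$ is exact.

Each $(\Gamma,X)$-boundary $Z$ gives an intermediate algebra
$C(Z)\rtimes_r\Gamma$ of \eqref{incl}. We ask whether boundary theory accounts in
this way for all intermediate algebras, or at least for the nuclear ones. Call an
intermediate algebra $B$ \emph{exotic} if $E(B)\not\subseteq B$, where $E$ is the
canonical conditional expectation. An exotic algebra is not of the form
$C(Z)\rtimes_r\Gamma$ for any factor $Z$.

Several theorems rule out exotic algebras. Suzuki \cite{s20} did so for all
extensions of a free action. Other cases are due to Amrutam, Glasner and Glasner
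\cite{agg2} and to Amrutam and Liu \cite{al26}. Houdayer and Le Bars \cite{hl26}
proved that there are none between $C^*_r(\Gamma)$ and $C(G/P)\rtimes_r\Gamma$
when $\Gamma$ is an irreducible lattice in a product $G$ of rank one groups. In
the other direction, exotic algebras were built from ideals in \cite{agg1}, for
groups which are not $C^*$-simple and actions with an invariant measure.

Throughout, $\Gamma$ is countable and discrete. Our main result settles the
question for every group and every metrizable $X$ (see Theorem \ref{main}).

\vspace{.3cm}
{\bf Theorem A.}
Let $X$ be a minimal metrizable $\Gamma$-space. Assume that $X$ is infinite or
that $\Gamma$ is non-amenable. The following are equivalent:
\begin{enumerate}
\item[(1)] The action $\Gamma\curvearrowright X$ is free.
\item[(2)] The inclusion \eqref{incl} has no exotic intermediate algebra.
\end{enumerate}
If $\Gamma$ is exact, they are also equivalent to:
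\begin{enumerate}
\item[(3)] The inclusion \eqref{incl} has no nuclear exotic intermediate algebra.
\end{enumerate}
If $\Gamma$ has the approximation property, they are also equivalent to:
\begin{enumerate}
\item[(4)] Each intermediate algebra is $C(Z)\rtimes_r\Gamma$ for some
$(\Gamma,X)$-boundary $Z$.
\end{enumerate}
\vspace{.2cm}

In the excluded case \eqref{incl} is an equality. The implications starting from
(1) are Suzuki's, and the converse is new. For $X$ a point, it says that there are
exotic algebras between $C^*_r(\Gamma)$ and $C(\partial_F\Gamma)\rtimes_r\Gamma$
for \emph{every} non-amenable group, including the lattices of \cite{hl26}.

The main case is the one in which $C(X)\rtimes_r\Gamma$ is simple. Then there are
no ideals to use, and $\Gamma$ acts freely on $\partial_F(\Gamma,X)$. We show that
stabilizers can be created in suitable factors of this free action (see Theorem
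\ref{real}).

\vspace{.2cm}
{\bf Theorem B.}
Let $\Gamma$ be infinite and let $X$ be a minimal metrizable $\Gamma$-space.
Suppose that $H\leq\Gamma$ fixes a probability measure on a fibre of a
topologically free $(\Gamma,X)$-boundary. Then every compact metrizable $H$-space
$K$ embeds equivariantly in a fibre of a topologically free
$(\Gamma,X)$-boundary, so that the translates $\gamma K$, $\gamma H\in\Gamma/H$,
are disjoint and shrink to points.
\vspace{.2cm}

In particular, each amenable subgroup of a $C^*$-simple group is the exact
stabilizer of a point in a topologically free boundary.

The exotic algebras are obtained by gluing two irreducible representations
attached to points of $K$. For a hyperbolic group, suitable pairs of points are
already present in the Gromov boundary. This shows that the factor theorem of
\cite{hl26} fails in rank one, and that the nuclear algebra in Ozawa's original
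example can be shrunk indefinitely (see Theorem \ref{hyp}).

\vspace{.2cm}
{\bf Theorem C.}
Let $\Gamma$ be a torsion-free non-elementary hyperbolic group. Consider the
nuclear $C^*$-algebras between $C^*_r(\Gamma)$ and
$C(\partial\Gamma)\rtimes_r\Gamma$. Continuum many of them are exotic, none of
them is minimal, and a decreasing sequence of them has intersection
$C^*_r(\Gamma)$.
\vspace{.2cm}

By contrast, Suzuki \cite{s17b} found other actions of free groups whose crossed
products are minimal among nuclear algebras containing $C^*_r(\Gamma)$. He had
also written $C^*_r(\Gamma)$ as a decreasing intersection of nuclear algebras,
using spaces constructed for that purpose \cite{s17a}. Our results concern the
inclusion \eqref{incl}. They do not decide Ozawa's conjecture for general exact
algebras.

Section 2 collects the facts that we quote. Section 3 contains the construction
behind Theorem B. In Section 4 we prove the gluing lemma and Theorem A, and in
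Section 5 we treat hyperbolic groups.

\section{Preliminaries}

A \emph{$\Gamma$-space} is a non-empty compact Hausdorff space on which $\Gamma$
acts by homeomorphisms. The action is \emph{topologically free} if the fixed point
set of each $s\neq e$ has empty interior. We regard $\sigma\in\Prob(Y)$ as a
functional on $C(Y)$, so that $(s\sigma)(f)=\int f(sy)\,d\sigma(y)$. The topology
on $\Prob(Y)$ is the weak* topology, and $\|\cdot\|$ is the norm of $C(Y)^*$. The
action is \emph{amenable} if there are continuous maps $\mu_i:Y\to\Prob(\Gamma)$
with $\sup_y\|s\mu_i(y)-\mu_i(sy)\|_1\to0$ for all $s\in\Gamma$. In that case
$C(Y)\rtimes_r\Gamma$ is nuclear \cite[Section 4.3]{bo08}.

Let $X$ be minimal. A \emph{$(\Gamma,X)$-boundary} is a minimal $\Gamma$-space $Y$
with a continuous equivariant map $\pi:Y\to X$ such that $\overline{\Gamma\sigma}$
contains a point mass whenever $\sigma\in\Prob(Y)$ is supported in a fibre of
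$\pi$. By minimality, $\overline{\Gamma\sigma}$ then contains all point masses. We
use the following facts about $Y=\partial_F(\Gamma,X)$.
\begin{enumerate}
\item[(F1)] $Y$ is a $(\Gamma,X)$-boundary, and it maps onto every
$(\Gamma,X)$-boundary by an equivariant map over $X$ \cite[Section 3]{n20}.
\item[(F2)] If $X$ is infinite or $\Gamma$ is non-amenable, then $C(Y)$ is not
separable. Indeed, $Y$ is infinite, by \cite[Theorem B]{n20} when $X$ is finite.
It is also extremally disconnected, because $C(Y)$ is injective.
\item[(F3)] If $\Gamma$ is exact, the action on $Y$ is amenable
\cite[Theorem D]{n20}.
\item[(F4)] $C(X)\rtimes_r\Gamma$ is simple if and only if $C(Y)\rtimes_r\Gamma$
is simple, if and only if the action on $Y$ is topologically free
\cite[Theorem 3.4]{k17}.
\end{enumerate}

For any $\Gamma$-space $Y$, write $u_s$ for the canonical unitaries of
$C(Y)\rtimes_r\Gamma$ and $E$ for the canonical faithful expectation onto $C(Y)$.
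\begin{enumerate}
\item[(F5)] Let $\Gamma$ have the approximation property of Haagerup and Kraus,
and let $D\subseteq C(Y)$ be an invariant $C^*$-subalgebra. If $E(bu_s^*)\in D$
for all $s\in\Gamma$, then $b\in D\rtimes_r\Gamma$ \cite[Proposition 3.4]{s17a}.
\end{enumerate}

Suppose that $y\in Y$ has amenable stabilizer $H$, and let $\chi$ be a character
of $H$. The Hilbert space of $\mathrm{Ind}_H^\Gamma\chi$ is an orthogonal sum of
lines indexed by $\Gamma/H$. Let $f\in C(Y)$ act on the line $\gamma H$ by the
scalar $f(\gamma y)$. Since $H$ is amenable, this covariant pair defines a
representation $\rho_{y,\chi}$ of the reduced crossed product. Different lines
carry different characters of $C(Y)$, and $\Gamma$ permutes the lines
transitively. Hence $\rho_{y,\chi}$ is irreducible. For the same reason,
$\rho_{y,\chi}$ and $\rho_{y',\chi'}$ are inequivalent if $y'\notin\Gamma y$, or
if $y'=y$ and $\chi'\neq\chi$.

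Finally, we use three standard facts on nuclearity \cite[Section IV.3]{b06}. A
$C^*$-algebra is nuclear exactly when its bidual is injective. Nuclearity passes
to ideals, quotients and extensions. A separable subalgebra of a nuclear algebra
lies in a separable nuclear subalgebra.

\section{Boundaries with prescribed stabilizers}

\begin{theorem}\label{real}
Let $\Gamma$ be infinite, let $X$ be a minimal metrizable $\Gamma$-space, and let
$(Y,\pi)$ be a topologically free $(\Gamma,X)$-boundary. Let $x_0\in X$, and let
$H\leq\Gamma$ fix a probability measure $\nu$ on $\pi^{-1}(x_0)$. For every
metrizable $H$-space $K$ there are a topologically free $(\Gamma,X)$-boundary $Z$
and a continuous $H$-equivariant map $k\mapsto w_k$ from $K$ into the fibre of $Z$
over $x_0$, with the following properties.
\begin{enumerate}
\item If $\gamma w_k=w_{k'}$, then $\gamma\in H$ and $\gamma k=k'$.
\item For $f\in C(Z)$, the function
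$\gamma H\mapsto\sup_{k,k'}|f(\gamma w_k)-f(\gamma w_{k'})|$ lies in
$c_0(\Gamma/H)$.
\item For $\psi\in C(K)$ there is $f\in C(Z)$ such that $f(w_k)=\psi(k)$, and
$f(\gamma w_k)$ does not depend on $k$ when $\gamma\notin H$.
\item If the action on $Y$ is amenable, so is the action on $Z$.
\end{enumerate}
\end{theorem}

The space $Z$ will be an orbit closure in a shift space. As in the classical
constructions of minimal models \cite{w12}, we copy larger and larger central
blocks of a configuration to sparse sets of markers. To obtain strong proximality,
every point must have most of its translates, for suitable weights, among the
markers. Copying could destroy this at the edges of the blocks. We therefore use
configurations with values in the convex set $\Prob(Y)$, interpolate slowly at the
edges, and insert the large blocks before the small ones.

We keep the hypotheses of the theorem until the end of its proof. Note that $H$
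fixes $x_0$. Fix a symmetric subadditive function $|\cdot|:\Gamma\to[0,\infty)$
which vanishes only at $e$ and has finite balls $\Gamma_r=\{s:|s|\leq r\}$. The
first lemma supplies the markers. Part (d) is an averaging property of the type
used by Amrutam and Ursu \cite{au22}.

\begin{lemma}\label{marker}
Let $W\subseteq X$ be non-empty and open, and let $r,\eps>0$. There are a
continuous $\varphi:Y\to[0,1]$, a finite set $T\subseteq\Gamma$, and a partition
of unity $(p_t)_{t\in T}$ in $C(X)$ such that:
\begin{enumerate}
\item[(a)] $\varphi$ vanishes off $\pi^{-1}(W)$;
\item[(b)] $\varphi(y)\varphi(sy)=0$ for $y\in Y$ and $0<|s|\leq4r$;
\item[(c)] $(s\nu)(\varphi)\leq1/3$ for $|s|\leq4r$;
\item[(d)] $\sum_{t\in T}p_t(\pi(y))\varphi(ty)>1-\eps$ for $y\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Topological freeness gives a non-empty open $U\subseteq\pi^{-1}(W)$ with
$sU\cap U=\emptyset$ for $0<|s|\leq4r$. A minimal topologically free space of an
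infinite group has no isolated points. So $U$ contains infinitely many disjoint
non-empty open sets, and one of them has mass at most $1/3$ for the finite measure
$\sum_{|s|\leq4r}s\nu$. Choose $\varphi$ supported in that set, with maximum $1$.
Then (a), (b) and (c) hold.

Fix $x\in X$. Every $\sigma\in\Prob(\pi^{-1}(x))$ satisfies
$\sup_t(t\sigma)(\varphi)=1$. By the Hahn--Banach theorem, some convex combination
of the functions $y\mapsto\varphi(ty)$ exceeds $1-\eps$ on $\pi^{-1}(x)$. As $\pi$
is closed, the same holds over a neighbourhood of $x$. Combining finitely many of
these by a partition of unity on $X$ gives (d).
\end{proof}

Put $\eps_n=2^{-n-3}$. Fix a sequence $(k_n)$ in $K$ having every point of $K$ as
a subsequential limit. We choose numbers $r_n\geq1$, open neighbourhoods $W_n$ of
$x_0$, and data $\varphi_n,T_n,(p^n_t)$ by induction on $n\geq1$. Once the data of
index $j$ are chosen, write
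\[
L_j=\max\Big(4r_j,\ \max_{t\in T_j}|t|\Big),\qquad
\Lambda_j(x,\sigma)=\sum_{t\in T_j}p^j_t(x)\,(t\sigma)(\varphi_j).
\]
The function $\Lambda_j$ is continuous on $X\times\Prob(Y)$ and affine in
$\sigma$. Part (d) of the lemma will give
\begin{equation}\label{base}
\Lambda_j(\gamma x_0,\gamma\nu)>1-\eps_j\qquad(\gamma\in\Gamma).
\end{equation}
At stage $n$, first choose $r_n$ so large that
\begin{equation}\label{radii}
r_n\geq4\sum_{j<n}r_j,\qquad 4L_j/r_n\leq2^{-n}\eps_j\quad(j<n).
\end{equation}
Next let $W_n$ be an open ball about $x_0$, of radius at most $1/n$, whose
boundary misses the countable set $\Gamma x_0$. Take it so small that, for all
$x\in W_n$, $\gamma\in\Gamma_{2r_n}$ and $j<n$,
\begin{equation}\label{small}
\Lambda_j(\gamma x,\gamma\nu)>1-\eps_j,\qquad\text{and}\qquad
\gamma x\in W_j\iff\gamma x_0\in W_j.
\end{equation}
This is possible by \eqref{base} and because $\gamma x_0\notin\partial W_j$.
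Finally, apply Lemma \ref{marker} to $W_n,r_n,\eps_n$ to obtain
$\varphi_n,T_n,(p^n_t)$. With $\delta_n=\sum_{i\geq n}4/r_i$, we have
\begin{equation}\label{delta}
\delta_{n+1}L_n\leq\eps_n .
\end{equation}

Let $K_*=K\sqcup\{*\}$, with $*$ an isolated point. A \emph{configuration} is a
map $c=(m,a):\Gamma\to\Prob(Y)\times K_*$. The group acts on the compact space
$\mathcal C$ of configurations by $(zc)(\gamma)=c(\gamma z)$. We call $c$
\emph{$\delta$-slow} if
\[
\|m(s\gamma)-s\,m(\gamma)\|\leq\delta|s|\qquad(s,\gamma\in\Gamma).
\]
This condition is closed and $\Gamma$-invariant. For $k\in K$, define a $0$-slow
configuration $b^k$ by
\[
b^k(\gamma)=(\gamma\nu,a^k(\gamma)),\qquad
a^k(\gamma)=\begin{cases}\gamma k,&\gamma\in H,\\ *,&\gamma\notin H.\end{cases}
\]
Then $hb^k=b^{hk}$ for $h\in H$.

Let $c=(m,a)$ be $\delta_{n+1}$-slow. By Lemma \ref{marker}(b) and \eqref{delta},
\begin{equation}\label{sep}
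m(z)(\varphi_n)+m(sz)(\varphi_n)\leq1+\eps_n<4/3
\qquad(z\in\Gamma,\ 0<|s|\leq4r_n).
\end{equation}
Call $z\in\Gamma$ an \emph{$n$-marker} of $c$ if $zx_0\in W_n$ and
$m(z)(\varphi_n)>2/3$. By \eqref{sep}, the blocks $\Gamma_{2r_n}z$ around distinct
$n$-markers are disjoint. Put
\[
\theta_n(\gamma)=\min\{1,\max\{0,2-|\gamma|/r_n\}\}.
\]
We define $\Psi_nc=(m',a')$ to agree with $c$ outside these blocks. For an
$n$-marker $z$ and $\gamma\in\Gamma_{2r_n}$, we set
\begin{align*}
m'(\gamma z)&=(1-\theta_n(\gamma))\,m(\gamma z)+\theta_n(\gamma)\,\gamma\nu,\\
a'(\gamma z)&=\begin{cases}a^{k_n}(\gamma),&|\gamma|\leq r_n,\\
a(\gamma z),&|\gamma|>r_n.\end{cases}
\end{align*}
Thus $z\Psi_nc=b^{k_n}$ on $\Gamma_{r_n}$ for each $n$-marker $z$ of $c$. We say
that $c$ satisfies $(P_j)$ if $\Lambda_j(\xi x_0,m(\xi))>1-\eps_j$ for all
$\xi\in\Gamma$. By \eqref{base}, $b^k$ satisfies every $(P_j)$.

\begin{lemma}\label{psi}
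Let $c=(m,a)$ and $\tilde c$ be $\delta_{n+1}$-slow configurations.
\begin{enumerate}
\item[(i)] $\Psi_nc$ is $\delta_n$-slow.
\item[(ii)] If $j<n$ and $c$ satisfies $(P_j)$, so does $\Psi_nc$.
\item[(iii)] If $m(e)=\nu$, then $\Psi_nc=c$ on $\Gamma_{2r_n}$.
\item[(iv)] Let $z\in\Gamma$ and $R\geq2r_n$. Suppose that $zc=\tilde c$ on
$\Gamma_R$, and that $\gamma zx_0\in W_n\iff\gamma x_0\in W_n$ for
$\gamma\in\Gamma_R$. Then $z\Psi_nc=\Psi_n\tilde c$ on $\Gamma_{R-2r_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) With sums taken over the $n$-markers $z$, we have
\[
\xi^{-1}m'(\xi)=\Big(1-\sum_z\theta_n(\xi z^{-1})\Big)\xi^{-1}m(\xi)
+\sum_z\theta_n(\xi z^{-1})\,z^{-1}\nu .
\]
Replace $\xi$ by $s\xi$. The measure $\xi^{-1}m(\xi)$ changes by at most
$\delta_{n+1}|s|$ in norm. At most two of the numbers $\theta_n(\xi z^{-1})$
change, each by at most $|s|/r_n$. Hence the left side changes by at most
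$(\delta_{n+1}+4/r_n)|s|=\delta_n|s|$.

(ii) If $z$ is an $n$-marker, then $zx_0\in W_n$. So \eqref{small} gives
$\Lambda_j(\gamma zx_0,\gamma\nu)>1-\eps_j$ for $\gamma\in\Gamma_{2r_n}$. The
claim follows since $\Lambda_j$ is affine in the measure.

(iii) For $|z|\leq4r_n$, Lemma \ref{marker}(c) and \eqref{delta} give
$m(z)(\varphi_n)\leq1/3+\eps_n$. So there is no $n$-marker in $\Gamma_{4r_n}$, and
no block meets $\Gamma_{2r_n}$.

(iv) For $\gamma\in\Gamma_R$, the element $\gamma z$ is an $n$-marker of $c$
exactly when $\gamma$ is an $n$-marker of $\tilde c$. The value $(\Psi_nc)(\xi)$
is determined by $c(\xi)$ and by the set of $s\in\Gamma_{2r_n}$ for which $s\xi$
is an $n$-marker of $c$.
\end{proof}

By (i), (ii) and (iii), for $N\geq n$ the configuration
$\Psi_n\Psi_{n+1}\cdots\Psi_Nb^k$ is defined, is $\delta_n$-slow, satisfies
$(P_j)$ for $j<n$, and equals $b^k$ on $\Gamma_{2r_n}$. Since $\Psi_{N+1}b^k=b^k$
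on $\Gamma_{2r_{N+1}}$, part (iv) with $z=e$ and \eqref{radii} show that passing
from $N$ to $N+1$ does not change it on $\Gamma_{r_{N+1}}$. Therefore
\[
c_n^k=(m_n,a^k_n)=\lim_{N\to\infty}\Psi_n\Psi_{n+1}\cdots\Psi_Nb^k
\]
exists, the sequence being eventually constant at each point of $\Gamma$. The
limit is $\delta_n$-slow and satisfies $(P_j)$ for $j<n$. Using (iv) once more,
\begin{equation}\label{rec}
c_n^k=\Psi_nc^k_{n+1},\qquad c^k_n=b^k\ \text{ on }\Gamma_{2r_n}.
\end{equation}
The markers and the first component $m_n$ do not depend on $k$. Neither does
$a^k_n(\gamma)$ for $\gamma\notin H$. Since $H$ fixes $x_0$, part (iv) shows that
each $\Psi_n$ commutes with $H$. Hence
\begin{equation}\label{onH}
hc^k_n=c_n^{hk},\qquad c^k_n(h)=c_n^{hk}(e)=(\nu,hk)\qquad(h\in H).
\end{equation}

Let $\Gamma$ act diagonally on $\Omega=X\times\mathcal C^{\mathbb N}$, and let
$q:\Omega\to X$ be the projection. Put
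\[
w_k=(x_0,c^k_1,c^k_2,\dots),\qquad
Z=\overline{\{\gamma w_k:\gamma\in\Gamma,\ k\in K\}}.
\]
By the preceding remarks, $k\mapsto w_k$ is continuous and $H$-equivariant.

\begin{lemma}\label{contract}
If $\sigma\in\Prob(Z)$ is supported in a fibre of $q$, then
$\overline{\Gamma\sigma}$ contains the point mass at $w_k$ for every $k\in K$.
\end{lemma}
\begin{proof}
Consider the closed sets
\[
D_n=\{(x,c_1,c_2,\dots)\in\Omega:\ x\in\overline{W_n},\
c_j=c_j^{k_n}\text{ on }\Gamma_{r_n/2}\text{ for all }j\leq n\}.
\]
Let $k\in K$, and let $z$ be an $n$-marker of $c^k_{n+1}$. By \eqref{rec},
$zc^k_n=b^{k_n}=c_n^{k_n}$ on $\Gamma_{r_n}$. Since $zx_0\in W_n$, condition
\eqref{small} lets us apply Lemma \ref{psi}(iv) successively to
$\Psi_{n-1},\dots,\Psi_1$. The radius of agreement drops by
$2\sum_{j<n}r_j\leq r_n/2$ in total. Hence $zw_k\in D_n$.

Now fix $\xi\in\Gamma$, and give $t\in T_n$ the weight $p^n_t(\xi x_0)$. Property
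$(P_n)$ of $c^k_{n+1}$ and \eqref{delta} give
\[
\sum_tp^n_t(\xi x_0)\,m_{n+1}(t\xi)(\varphi_n)
\geq\Lambda_n(\xi x_0,m_{n+1}(\xi))-\eps_n>1-2\eps_n .
\]
So the elements $t$ with $m_{n+1}(t\xi)(\varphi_n)\leq2/3$ have total weight at
most $6\eps_n$. Those with $t\xi x_0\notin W_n$ have total weight at most
$\eps_n$, by Lemma \ref{marker}(a) and (d) at any point of $Y$ over $\xi x_0$. For
all other $t$, the element $t\xi$ is an $n$-marker of $c^k_{n+1}$. Thus
\begin{equation}\label{powers}
\sum_{t\in T_n}p^n_t(q(w))\,1_{D_n}(tw)\geq1-7\eps_n
\end{equation}
for $w=\xi w_k$. The left side is upper semicontinuous in $w$, so \eqref{powers}
holds on all of $Z$.

The weights in \eqref{powers} are constant on the support of $\sigma$.
Integrating, we find $t_n\in T_n$ with $(t_n\sigma)(D_n)\geq1-7\eps_n$. Given
$k\in K$, pass to a subsequence along which $k_n\to k$. Then $w_{k_n}\to w_k$, and
every neighbourhood of $w_k$ eventually contains $D_n$. So $t_n\sigma$ converges
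to the point mass at $w_k$ along this subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Applied to point masses, Lemma \ref{contract} shows that every orbit closure in
$Z$ contains all $w_k$. So $Z$ is minimal. The same lemma then shows that $(Z,q)$
is a $(\Gamma,X)$-boundary.

For $w=(x,c_1,c_2,\dots)\in Z$, write $c_n=(m^w_n,a^w_n)$. This configuration is
$\delta_n$-slow. The open set
\[
O_n=\{w\in Z:m^w_{n+1}(e)(\varphi_n)>2/3\}
\]
is non-empty, since the last proof produced $n$-markers of $c^k_{n+1}$. By
\eqref{sep}, $sO_n\cap O_n=\emptyset$ for $0<|s|\leq4r_n$. Suppose that $g\neq e$
fixes a non-empty open subset of $Z$ pointwise. By minimality, $Z$ is covered by
the fixed point sets of finitely many conjugates of $g$. For large $n$ these
conjugates lie in $\Gamma_{4r_n}$, and so fix no point of $O_n$. This
contradiction shows that $Z$ is topologically free.

(1) Suppose that $\gamma w_k=w_{k'}$, and take $n$ with $|\gamma|\leq2r_n$. By
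\eqref{rec}, $a^k(\gamma)=a^k_n(\gamma)=a^{k'}_n(e)=k'$. So $\gamma\in H$ and
$\gamma k=k'$.

(2) By the Stone--Weierstrass theorem, we may assume that $f(x,c_1,c_2,\dots)$
depends only on $x$ and on the restrictions of the $c_n$ to a finite set
$F\subseteq\Gamma$. Then $f(\gamma w_k)$ is independent of $k$ unless
$\gamma\in F^{-1}H$.

(3) Extend $\psi$ by $\psi(*)=0$ and put $f(w)=\psi(a^w_1(e))$. Then
$f(\gamma w_k)=\psi(a_1^k(\gamma))$, which has the required properties.

(4) Let $\mu_i:Y\to\Prob(\Gamma)$ witness amenability. The maps
\[
\mu_{i,n}(w)=\int_Y\mu_i(y)\,d\big(m^w_n(e)\big)(y)
\]
are continuous on $Z$. Since $m_n^{sw}(e)=m^w_n(s)$, we have
\[
\|s\mu_{i,n}(w)-\mu_{i,n}(sw)\|_1
\leq\sup_y\|s\mu_i(y)-\mu_i(sy)\|_1+\delta_n|s| ,
\]
and the right side tends to $0$.
\end{proof}

Bekka and Kalantar \cite{bk20} call a subgroup \emph{weakly parabolic} if it fixes
a probability measure on a topologically free $\Gamma$-boundary. Taking $X$ and
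$K$ to be points, and using (F4), we get the following.

\begin{corollary}
A subgroup of an infinite group $\Gamma$ is weakly parabolic if and only if it is
the stabilizer of a point in a topologically free $\Gamma$-boundary. If $\Gamma$
is $C^*$-simple, every amenable subgroup is such a stabilizer.
\end{corollary}

\section{On the converse of a theorem of Suzuki}

\begin{lemma}\label{glue}
Let $\rho_0,\rho_1$ be inequivalent irreducible representations of a unital
$C^*$-algebra $A$ on the same Hilbert space $\Hil$. Assume that
$\rho_0(b)-\rho_1(b)$ is compact for every $b\in A$, and put
$B=\{b\in A:\rho_0(b)=\rho_1(b)\}$.
\begin{enumerate}
\item[(i)] $B$ is a maximal proper $C^*$-subalgebra of $A$.
\item[(ii)] If $A$ is nuclear, then $B$ is nuclear.
\item[(iii)] Inequivalent irreducible representations of $A$, neither of which is
equivalent to $\rho_0$ or $\rho_1$, have inequivalent restrictions to $B$.
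\end{enumerate}
\end{lemma}
\begin{proof}
Write $A^{**}=\mathbb B(\Hil)\oplus\mathbb B(\Hil)\oplus M$, where the first two
coordinates are the normal extensions of $\rho_0$ and $\rho_1$. Consider the
bounded linear map $\Delta=\rho_0-\rho_1:A\to\mathbb K(\Hil)$. Its second adjoint
is $(S_0,S_1,S)\mapsto S_0-S_1$, which is onto $\mathbb B(\Hil)$. Hence $\Delta^*$
is bounded below. By the closed range theorem its range is
$(\ker\Delta)^\perp=B^\perp$. Therefore
\[
B^{**}=B^{\perp\perp}=\ker\Delta^{**}
=\{(S_0,S_0):S_0\in\mathbb B(\Hil)\}\oplus M .
\]
If $A^{**}$ is injective, so is this algebra, which proves (ii). The
representations in (iii) factor through $M\subseteq B^{**}$, which proves (iii).

For (i), let $B\subseteq D\subseteq A$. Then $D^{**}=Q\oplus M$, where the
commutant of $Q$ on $\Hil\oplus\Hil$ lies between the diagonal algebra
$\mathbb C^2$ and $M_2(\mathbb C)$. It is one of these two. So $D^{**}$ is $A^{**}$
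or $B^{**}$, and $D=A\cap D^{**}$ is $A$ or $B$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a minimal metrizable $\Gamma$-space, with $X$ infinite or $\Gamma$
non-amenable. Then conditions {\rm(1)} and {\rm(2)} of Theorem A are equivalent.
They are equivalent to {\rm(3)} if $\Gamma$ is exact, and to {\rm(4)} if $\Gamma$
has the approximation property.
\end{theorem}
\begin{proof}
Put $Y=\partial_F(\Gamma,X)$ and $N=C(Y)\rtimes_r\Gamma$.

Assume (1). We recall the argument of \cite{s20}. Let $B$ be intermediate, and
approximate $b\in B$ within $\eps$ by a finite sum $b_0=\sum_{s\in F}f_su_s$. By
freeness there are finitely many $h_i\in C(X)_+$ with $\sum_i h_i^2=1$ and
$h_iu_sh_i=0$ for $s\in F\setminus\{e\}$. Then $\sum_ih_ib_0h_i=E(b_0)$. So the
element $\sum_ih_ibh_i$ of $B$ is within $2\eps$ of $E(b)$. This proves (2), and
hence (3).

Moreover, $E(B)=B\cap C(Y)$ is $C(Z)$ for a factor $Z$ of $Y$ over $X$. Such a
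factor is again a $(\Gamma,X)$-boundary, since measures on its fibres lift to the
fibres of $Y$. If $\Gamma$ has the approximation property, (F5) gives
$B=C(Z)\rtimes_r\Gamma$, which is (4). Clearly (4) implies (2).

It remains to find an exotic algebra when the action on $X$ is not free, and a
nuclear one if $\Gamma$ is also exact. Our hypothesis implies that $\Gamma$ is
infinite.

\emph{Case 1: $N$ is simple.} By (F4), $Y$ is topologically free. Choose
$g\neq e$ and $x_0\in X$ with $gx_0=x_0$. The cyclic group $H=\langle g\rangle$
fixes a probability measure on the fibre of $Y$ over $x_0$. Apply Theorem
\ref{real} to $K=[0,1]$ with the trivial action. By (F1), the resulting boundary
$Z$ satisfies
\[
C(X)\rtimes_r\Gamma\subseteq C(Z)\rtimes_r\Gamma\subseteq N .
\]
By Theorem \ref{real}(1), the points $w_0$ and $w_1$ have stabilizer $H$ and lie
in different orbits. So $\rho_0=\rho_{w_0,1}$ and $\rho_1=\rho_{w_1,1}$ are
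inequivalent irreducible representations of $C(Z)\rtimes_r\Gamma$ on
$\ell^2(\Gamma/H)$. They agree on $C(X)\rtimes_r\Gamma$, because $w_0$ and $w_1$
lie over $x_0$. Hence
\[
B=\{b\in C(Z)\rtimes_r\Gamma:\rho_0(b)=\rho_1(b)\}
\]
is an intermediate algebra.

Take $f$ from Theorem \ref{real}(3), with $\psi(k)=k$. Then $\rho_1(f)-\rho_0(f)$
is the projection $P$ onto the line of the coset $H$, so $f\notin B$. The element
$g$ acts trivially on that line. Therefore $b=f(1-u_g)$ satisfies
\[
\rho_1(b)-\rho_0(b)=P\,(1-\rho_0(u_g))=0 .
\]
Thus $b\in B$ while $E(b)=f\notin B$, and $B$ is exotic.

By Theorem \ref{real}(2), $\rho_0-\rho_1$ is compact on $C(Z)u_s$ for each $s$, and
so on the whole crossed product. If $\Gamma$ is exact, $C(Z)\rtimes_r\Gamma$ is
nuclear by (F3) and Theorem \ref{real}(4). Then $B$ is nuclear by Lemma
\ref{glue}.

\emph{Case 2: $N$ is not simple.} Here we use an ideal, as in \cite{agg1}. Let $J$
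be a non-zero proper ideal of $N$. By minimality, $J\cap C(Y)=0$, so $N/J$ is not
separable by (F2). Choose a separable subalgebra of $N/J$ which contains the image
of $C(X)\rtimes_r\Gamma$. If $\Gamma$ is exact, then $N$ is nuclear by (F3), and
we choose this subalgebra to be nuclear. Its preimage $B$ is a proper intermediate
algebra, and it is nuclear if $\Gamma$ is exact.

Now $E(J)$ is a non-zero invariant algebraic ideal of $C(Y)$. By minimality its
elements have no common zero, so $E(J)=C(Y)$. If $E(B)\subseteq B$, then $B$
contains $C(Y)$, and so $B=N$. Hence $B$ is exotic.
\end{proof}

\begin{corollary}
For every non-amenable group $\Gamma$ there is an exotic algebra between
$C^*_r(\Gamma)$ and $C(\partial_F\Gamma)\rtimes_r\Gamma$. It can be chosen nuclear
if $\Gamma$ is exact.
\end{corollary}

\section{Applications to hyperbolic groups}

Let $\Gamma$ be a torsion-free non-elementary hyperbolic group, and put
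$N=C(\partial\Gamma)\rtimes_r\Gamma$. The algebra $N$ is nuclear
\cite[Section 5.3]{bo08}, and $\Gamma$ has the approximation property \cite{o08}.

We recall some standard geometry \cite{g87}. A maximal cyclic subgroup $H$ is
infinite and malnormal. It has two fixed points $H^+,H^-\in\partial\Gamma$, and it
is the stabilizer of each. By malnormality these points lie in different orbits.
The pairs $(H^+,H^-)$ and $(H^-,H^+)$, as $H$ varies, are dense in
$\partial\Gamma\times\partial\Gamma$. The geodesics from $\gamma H^-$ to
$\gamma H^+$ stay uniformly close to the coset $\gamma H$, and only finitely many
cosets meet a given ball. So the distance between $\gamma H^+$ and $\gamma H^-$
tends to $0$ as $\gamma H\to\infty$ in $\Gamma/H$.

For $\chi\in\widehat H$, write $\rho^\pm_\chi=\rho_{H^\pm,\chi}$. By the last
remark, $\rho^+_\chi-\rho^-_\chi$ takes compact values. Both representations
restrict on $\Gamma$ to $\mathrm{Ind}_H^\Gamma\chi$. This restriction is
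irreducible by Mackey's criterion \cite{m51}, since $H$ is its own commensurator.
Representations of free groups with two such realizations on the boundary were
studied by Kuhn and Steger \cite{ks01}. We put
\[
B_{H,\chi}=\{b\in N:\rho^+_\chi(b)=\rho^-_\chi(b)\}\supseteq C^*_r(\Gamma).
\]

\begin{theorem}\label{hyp}
With the notation above, the following hold.
\begin{enumerate}
\item For fixed $H$, the algebras $B_{H,\chi}$, $\chi\in\widehat H$, are distinct,
nuclear and exotic. Each is a maximal proper subalgebra of $N$.
\item Every nuclear algebra between $C^*_r(\Gamma)$ and $N$ properly contains
another one.
\item $C^*_r(\Gamma)$ is the intersection of a decreasing sequence of nuclear
subalgebras of $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\eta$ be a unit vector in the line of the coset $H$. For $b\in N$ put
\[
\Phi_b(\chi)=\langle(\rho^+_\chi(b)-\rho^-_\chi(b))\eta,\eta\rangle .
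\]
If $b=fu_s$, this is $(f(H^+)-f(H^-))\chi(s)$ for $s\in H$, and $0$ otherwise. By
linearity and density, $\Phi_b$ is continuous on $\widehat H$ for every $b\in N$,
and
\begin{equation}\label{fourier}
\int_{\widehat H}\Phi_b(\chi)\overline{\chi(h)}\,d\chi
=E(bu_h^*)(H^+)-E(bu_h^*)(H^-)\qquad(h\in H).
\end{equation}

(1) Nuclearity and maximality follow from Lemma \ref{glue}. Part (iii) of that
lemma shows that $B_{H,\chi}\not\subseteq B_{H,\chi'}$ for $\chi'\neq\chi$.

Suppose that $B=B_{H,\chi}$ is not exotic. For $b\in B$, each function
$E(bu_h^*)$ lies in $B$, so it takes the same value at $H^+$ and $H^-$. By
\eqref{fourier}, $\Phi_b=0$. The same applies to $u_s^*bu_t\in B$ for all
$s,t\in\Gamma$. So all matrix coefficients of
$\rho^+_{\chi'}(b)-\rho^-_{\chi'}(b)$ vanish, for every $\chi'$. This gives
$B\subseteq B_{H,\chi'}$, a contradiction.

For the other two parts we make two observations. First, if $B$ is a nuclear
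intermediate algebra, so is $B\cap B_{H,\chi}$. To see this, we may assume that
$B\not\subseteq B_{H,\chi}$. The restrictions of $\rho^\pm_\chi$ to $B$ are
irreducible and different. A unitary intertwining them would commute with
$\mathrm{Ind}_H^\Gamma\chi$, and so would be a scalar. Hence they are
inequivalent, and Lemma \ref{glue} applies to $B$.

Second, list as $B_1,B_2,\dots$ the algebras $B_{H,\chi}$, where $H$ runs over all
maximal cyclic subgroups and $\chi$ over a countable dense subset of $\widehat H$.
We claim that $\bigcap_iB_i=C^*_r(\Gamma)$. If $b$ is in the intersection, then
$\Phi_b=0$ for every $H$, by continuity. By \eqref{fourier},
$E(b)(H^+)=E(b)(H^-)$ for every $H$, so $E(b)$ is constant. The same holds for each
$bu_s^*$, and (F5) gives $b\in C^*_r(\Gamma)$.

(2) Since $\Gamma$ is non-amenable, $C^*_r(\Gamma)$ is not nuclear. So a nuclear
intermediate algebra $B$ is not contained in some $B_i$. Then $B\cap B_i$ is a
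strictly smaller nuclear intermediate algebra.

(3) Take the sequence $B_1\cap\dots\cap B_n$.
\end{proof}

\end{document}
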